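# A characterization of free arrangements by height labelings and a local-to-global principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents of an MAT-free arrangement form the dual partition of a labeling of its hyperplanes, and Tran–Tsujie determined the graphic arrangements that carry such a labeling. We give a labeling that characterizes freeness itself. An arrangement of any rank over any field is free if and only if it admits a *height labeling*. The exponents are then the dual partition, and a basis of the logarithmic derivation module is given by a closed determinantal formula. This yields one criterion for the Weyl subarrangements of all types, and shows that freeness is decidable in deterministic polynomial time. We also prove that, for exponents at most $d$ with $d\ge3$, freeness is determined by the intersection lattice together with the freeness of the localizations of rank at most $(d+1)^2/4$. For each $d$, this reduces Terao's conjecture to finitely many lattices.

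*Keywords:* hyperplane arrangement, free arrangement, MAT-free arrangement, Weyl subarrangement, Vandermonde determinant, Terao's conjecture

*2020 MSC:* 52C35, 13N15, 13D02, 68Q25

## 1 Introduction

Two basic problems on hyperplane arrangements are to decide when the logarithmic derivation module is free, and to construct a basis when it is. Even subarrangements of Weyl arrangements are difficult. Chordal graphs settle type $A$ [ER94], and several families of type $B$ are treated in [ER94, STT19, TT20]. In all types, the ideal subarrangements are free by the multiple addition theorem (MAT) of Abe–Barakat–Cuntz–Hoge–Terao [ABCHT16], and their exponents form the dual partition of the height distribution.

Cuntz–Mücksch [CM20] abstracted this mechanism into MAT-partitions. Tran–Tsujie [TT23] translated these into edge-labelings and proved that a graph has such a labeling exactly when it is strongly chordal. Thus MAT-partitions miss some free arrangements already in type $A$.

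Our first main result (Theorem 2.5) gives labelings that capture every free arrangement. They are defined by one linear independence condition and one count of codimension two intersections. Table 1 compares the results.

| Arrangement class | Labeling | Location |
|---|---|---|
| ideal | heights of roots | [ABCHT16] |
| MAT-free graphic | MAT-labeling | [TT23] |
| **free** | **height labeling** | **Theorem 2.5** |

*Table 1. Labelings whose dual partitions give the exponents.*

This has three applications. We obtain a closed formula for a basis of every free arrangement (Theorem 2.6), and a type-independent characterization of free Weyl subarrangements (Corollary 2.8). We also obtain a polynomial-time test for freeness in which the rank is part of the input (Corollary 2.7). We know of no earlier test with this property: Gröbner bases, expanded derivations and the intersection lattice can all have exponential size.

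The independence condition is not phrased in terms of the intersection lattice. Terao's conjecture predicts that, over a fixed field, the lattice nevertheless determines freeness. Recent positive work concerns small line arrangements [BK23, AS26], while Tsujie [Ts26] has found a counterexample of rank three over $\mathbb F_{121}$. Our second main result (Theorem 2.9) limits where the conjecture can fail. If the exponents are at most $d$, with $d\geq 3$, then above rank $(d+1)^2/4$ the only new obstruction to freeness is an explicit Möbius sum. We do not settle the conjecture in characteristic zero.

The closest predecessors of the first result concern vector bundles. Elencwajg–Forster [EF80] and Bertone–Roggero [BR10] detect splitting by comparing the second Chern class with the splitting type on a line. Yoshinaga [Y05] and Abe–Yoshinaga [AY13] give freeness criteria of this kind using multirestrictions. The ranks used below encode a splitting type, so over $\mathbb C$ the numerical criterion (4.2) can also be derived from that theory. Our proof instead factors a generalized Vandermonde determinant. This works in every characteristic and produces the basis. The second result combines lattice complexes of the kind introduced by Yuzvinsky [Yu91] with the order ideal theorem of Evans–Griffith [EG85].

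We state the results in §2 and study Vandermonde matrices in §3. The first main result and its applications are proved in §4, and the second in §5. Remarks and open problems are collected in §6.

## 2 Arrangements, labelings and statement of the main results

### 2.1 Free arrangements

We follow [OT92]. Let $\mathbb K$ be a field, $V=\mathbb K^\ell$ and $S=\mathbb K[x_1,\dots,x_\ell]$. Let $\mathcal A$ be a set of $n\ge1$ linear hyperplanes $H=\ker\alpha_H$ in $V$. Its intersection lattice $L(\mathcal A)$ is ordered by reverse inclusion, and has rank function $r(X)=\operatorname{codim}X$ and Möbius function $\mu$. The **localization** at a flat $X$ is $\mathcal A_X=\{H\in\mathcal A\mid X\subseteq H\}$. Put
$$D(\mathcal A)=\{\theta\in\operatorname{Der}(S)\mid \theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\mathcal A\}.$$
We identify derivations with polynomial maps $V\to V$, graded by polynomial degree, and write $\partial_i=\partial/\partial x_i$. The arrangement is **free** with **exponents** $\{d_1,\dots,d_\ell\}$ if $D(\mathcal A)$ has a homogeneous basis of these degrees. Extending the field changes neither freeness nor the exponents.

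**Theorem 2.1** (Saito's criterion [OT92, Theorems 4.19 and 4.23]). *Homogeneous $\theta_1,\dots,\theta_\ell\in D(\mathcal A)$ form a basis if and only if they are $S$-independent and their degrees sum to $n$. In that case $\det(\theta_i(x_j))$ is a nonzero scalar multiple of $\prod_H\alpha_H$.*

**Theorem 2.2** (Terao's factorization [OT92, Theorem 4.137]). *If $\mathcal A$ is free with exponents $\{d_1,\dots,d_\ell\}$, then $\sum_X\mu(V,X)t^{\dim X}=\prod_i(t-d_i)$.*

Localizations of a free arrangement are free [OT92, Theorem 4.37]. If the exponents of $\mathcal A$ are at most $d$, then so are those of $\mathcal A_X$, because $D(\mathcal A_X)\supseteq D(\mathcal A)$ contains $\ell$ independent elements of degree at most $d$.

Define
$$\kappa(\mathcal A)=\sum_{r(X)=2}\binom{|\mathcal A_X|-1}{2}.$$
For a graphic arrangement this is the number of triangles.

**Lemma 2.3.** *If $\mathcal A$ is free with exponents $\{d_1,\dots,d_\ell\}$, then $\sum_i\binom{d_i}2=\kappa(\mathcal A)$.*

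*Proof.* Theorem 2.2 gives $\sum_{i<j}d_id_j=\sum_{r(X)=2}(|\mathcal A_X|-1)$. Subtract this from $\binom n2=\sum_{r(X)=2}\binom{|\mathcal A_X|}2$ and use $n=\sum_i d_i$. ∎

### 2.2 Height labelings and the first main result

After extending $\mathbb K$ if necessary, choose $v\in V$ outside all the hyperplanes, and scale the forms so that
$$\alpha_H=\sum_i a_{H,i}x_i,\qquad \alpha_H(v)=1.$$
Choose also $u\in V$ such that the scalars $z_H=\alpha_H(u)$ are pairwise distinct. The results below hold for every such pair $(v,u)$. The **$k$-th lift** of $H$ is the vector
$$(\alpha_H,\ z_H\alpha_H,\ \dots,\ z_H^{k-1}\alpha_H)\in(V^*)^k.$$

**Definition 2.4** (Height labelings). For a map $\lambda\colon\mathcal A\to\mathbb Z_{>0}$, put $\pi_k=\lambda^{-1}(k)$ and $\mathcal A_k=\pi_1\sqcup\dots\sqcup\pi_k$. We call $\lambda$ a **height labeling** if:

- **(HL1)** for every $k$, the $k$-th lifts of the hyperplanes in $\mathcal A_k$ are linearly independent;
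- **(HL2)** $\sum_{H\in\mathcal A}(\lambda(H)-1)=\kappa(\mathcal A)$.

For $1\le i\le\ell$ and $j\ge0$, define the column vector
$$c_{i,j}=\bigl(a_{H,i}\,\alpha_H^{\,j}\bigr)_{H\in\mathcal A}\in S^n.$$
For $\mathbf d=(d_1,\dots,d_\ell)\in\mathbb Z_{\ge0}^\ell$ with sum $n$, let $M_{\mathbf d}$ be the square matrix with columns $c_{i,j}$, $0\le j<d_i$. Put $\Delta_{\mathbf d}=\det M_{\mathbf d}$.

**Theorem 2.5** (Freeness and height labelings). *An arrangement is free if and only if it admits a height labeling. More precisely, the following are equivalent for nonnegative integers $d_1,\dots,d_\ell$.*

1. *$\mathcal A$ is free with exponents $\{d_1,\dots,d_\ell\}$.*
2. *$\mathcal A$ has a height labeling with $|\pi_k|=|\{i\mid d_i\ge k\}|$ for all $k\ge1$.*
3. *$\sum_i d_i=n$, $\sum_i\binom{d_i}2=\kappa(\mathcal A)$, and $\Delta_{\mathbf d}\ne0$ for some ordering of the $d_i$.*

For a flat $X$ of rank two, let $\beta_X$ be a nonzero linear form vanishing on $X$ and on $v$. Put
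$$P=\prod_{r(X)=2}\beta_X^{\binom{|\mathcal A_X|-1}{2}},$$
a polynomial of degree $\kappa(\mathcal A)$. Finally, set $\varepsilon_{i,0}=\partial_i$, and $\varepsilon_{i,j}=0$ for $j>0$.

**Theorem 2.6** (Basis formula). *Suppose that $\sum_i d_i=n$, $\sum_i\binom{d_i}2=\kappa(\mathcal A)$ and $\Delta_{\mathbf d}\neq0$. Then $\Delta_{\mathbf d}$ is a scalar multiple of $P$, and the derivations*
$$\theta_k=\frac1{\Delta_{\mathbf d}}\det\begin{pmatrix}M_{\mathbf d}&c_{k,d_k}\\ (\varepsilon_{i,j})_{j<d_i}&\varepsilon_{k,d_k}\end{pmatrix}\qquad(1\le k\le\ell)$$
*form a basis of $D(\mathcal A)$ with $\deg\theta_k=d_k$. The determinant is expanded along its last row, with the cofactors as coefficients.*

**Corollary 2.7** (Polynomial time). *Let $\mathbb K$ be $\mathbb Q$ or an explicitly given finite field. There is a deterministic algorithm that decides whether $\mathcal A$ is free, in time polynomial in the bit size of its coefficient matrix. If $\mathcal A$ is free, the algorithm returns the exponents and a basis in the form of Theorem 2.6, over an extension field when $\mathbb K$ is small.*

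Let $\Phi$ be an irreducible reduced crystallographic root system with simple roots $\alpha_1,\dots,\alpha_\ell$ and Coxeter number $h$. For a positive root $\alpha=\sum_i m_i\alpha_i$, put $z_\alpha=\bigl(\sum_i m_ih^{2i}\bigr)/\sum_i m_i$. For $\Psi\subseteq\Phi^+$, let $\mathcal A_\Psi$ be the corresponding Weyl subarrangement.

**Corollary 2.8** (Weyl subarrangements). *The arrangement $\mathcal A_\Psi$ is free if and only if there is a map $\lambda\colon\Psi\to\mathbb Z_{>0}$ such that:*

- *for every $k$, the vectors $(\alpha,z_\alpha\alpha,\dots,z_\alpha^{k-1}\alpha)$ with $\lambda(\alpha)\le k$ are independent;*
- *$\sum_\alpha(\lambda(\alpha)-1)=\kappa(\mathcal A_\Psi)$.*

*The exponents are then dual to the distribution of the labels. In types $A$, $D$ and $E$, the number $\kappa(\mathcal A_\Psi)$ counts the subsets $\{\alpha,\beta,\alpha+\beta\}\subseteq\Psi$.*

### 2.3 The second main result

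If $\mathcal A_X$ is free with exponents $\{d_1,\dots,d_\ell\}$, put $E_X(s)=\sum_i(s^{d_i}-1)$. By Theorem 2.2, this polynomial depends only on the lattice. Fix $d$, and suppose that all localizations of rank at most $d$ are free. For any flat $Y$, define
$$h_Y(s)=\sum_{\substack{X\le X'\le Y\\ r(X')\le d}}\mu(X,X')\,E_X(s).$$

**Theorem 2.9** (Local-to-global principle). *Let $d\ge3$. An arrangement $\mathcal A$ is free with all exponents at most $d$ if and only if both of the following hold.*

- **(LG1)** *If $r(X)\le(d+1)^2/4$, then $\mathcal A_X$ is free with all exponents at most $d$.*
- **(LG2)** *If $r(Y)>(d+1)^2/4$, then $h_Y(s)=\sum_{i=1}^{r(Y)}(s^{a_i}-1)$ for some positive integers $a_i$ with $a_1=1$.*

**Corollary 2.10** (Reduction of Terao's conjecture). *Let $\mathcal A$ be free with exponents at most $d$, where $d\ge3$. Let $\mathcal B$ be an arrangement over any field with $L(\mathcal B)\simeq L(\mathcal A)$. If the localizations of $\mathcal B$ of rank at most $(d+1)^2/4$ are free, then $\mathcal B$ is free.*

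*Consequently, Terao's conjecture for exponents at most $d$, in all ranks, reduces to finitely many lattices. Over $\mathbb C$ or $\mathbb R$, there is an algorithm that decides it given $d$.*

## 3 Generalized Vandermonde matrices

The following divisibility is the key to the first main result. It holds for every arrangement.

**Lemma 3.1.** *The determinant of any $n$ of the columns $c_{i,j}$ is divisible by $P$.*

*Proof.* Fix a flat $X$ of rank two. Write $m=|\mathcal A_X|$ and $\beta=\beta_X$, and let $\alpha$ be the form of one member of $\mathcal A_X$. Since all the forms take the value $1$ at $v$, we have $\alpha_H=\alpha+y_H\beta$ for $H\in\mathcal A_X$, with distinct $y_H\in\mathbb K$. The entry of $c_{i,j}$ in row $H$ is therefore the value at $T=y_H$ of
$$\bigl(\partial_i\alpha+T\,\partial_i\beta\bigr)(\alpha+T\beta)^j\in S[T].$$
For $q\ge1$, the coefficient of $T^q$ in this polynomial is divisible by $\beta^{q-1}$.

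Multiply these $m$ rows by the inverse of the Vandermonde matrix $(y_H^q)_{H,\,0\le q<m}$. Each entry of the new row $q$ is a $\mathbb K$-linear combination of the coefficient of $T^q$ and the coefficients of powers $T^{q'}$ with $q'\ge m$. Hence row $q$ is divisible by $\beta^{q-1}$ for $1\le q<m$. These exponents sum to $\binom{m-1}2$.

It remains to treat distinct flats $X,X'$ for which $\beta_X$ and $\beta_{X'}$ are proportional. Since $X=H\cap\ker\beta_X$ for every $H\in\mathcal A_X$, the sets $\mathcal A_X$ and $\mathcal A_{X'}$ are disjoint. So the row operations for all flats with proportional forms can be performed together, and their exponents add. Nonproportional linear forms are coprime, which completes the proof. ∎

Let $U_k\subseteq\mathbb K^n$ be the span of the evaluated columns $c_{i,j}(u)$ with $j<k$, and put $\rho_k=\dim U_k$. The rows of the matrix formed by these columns are the $k$-th lifts. Thus $\rho_k$ is also the rank of the set of all $k$-th lifts.

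The next lemma is the usual construction of controllability indices in linear systems theory.

**Lemma 3.2.** *There exists $\mathbf e\in\mathbb Z_{\ge0}^\ell$ such that $\sum_i e_i=n$, $\Delta_{\mathbf e}(u)\ne0$, and $\rho_k=\sum_i\min(e_i,k)$ for all $k$.*

*Proof.* Since $\alpha_H(v)=1$, the space $U_n$ contains $(z_H^j)_H$ for $0\le j<n$. The $z_H$ are distinct, so $U_n=\mathbb K^n$.

Order the columns $c_{i,j}(u)$ first by $j$ and then by $i$. Keep a column if it is not in the span of the earlier ones. The kept columns with $j<k$ form a basis of $U_k$.

The matrix $\operatorname{diag}(z_H)$ sends $c_{i,j}(u)$ to $c_{i,j+1}(u)$. So if $(i,j)$ is discarded, then $(i,j+1)$ is discarded too. Hence the kept indices have the form $\{(i,j)\mid j<e_i\}$, and the assertions follow. ∎

Define
$$\nu(\mathcal A)=\sum_{k\ge1}(n-\rho_k)=\sum_i\binom{e_i}2.$$

**Proposition 3.3.** *We have $\nu(\mathcal A)\ge\kappa(\mathcal A)$, with equality if and only if $\mathcal A$ has a height labeling. Every height labeling satisfies $|\pi_k|=|\{i\mid e_i\ge k\}|$.*

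*Proof.* The nonzero polynomial $\Delta_{\mathbf e}$ is homogeneous of degree $\nu(\mathcal A)$ and is divisible by $P$. This gives the inequality.

If $\lambda$ satisfies (HL1), then $|\mathcal A_k|\le\rho_k$, so
$$\sum_H(\lambda(H)-1)=\sum_{k\ge1}(n-|\mathcal A_k|)\ge\nu(\mathcal A)\ge\kappa(\mathcal A).$$
Thus (HL2) forces $\nu(\mathcal A)=\kappa(\mathcal A)$ and $|\mathcal A_k|=\rho_k$ for all $k$. In particular, $|\pi_k|=\rho_k-\rho_{k-1}=|\{i\mid e_i\ge k\}|$.

Conversely, hyperplanes with independent $(k-1)$-th lifts have independent $k$-th lifts. By successive extension we can choose $\mathcal A_1\subseteq\dots\subseteq\mathcal A_n=\mathcal A$ satisfying (HL1), with $|\mathcal A_k|=\rho_k$. If $\nu(\mathcal A)=\kappa(\mathcal A)$, the resulting labeling satisfies (HL2). ∎

## 4 Freeness is equivalent to the existence of a height labeling

### 4.1 Proof of the implication "free ⇒ height labeling"

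**Proposition 4.1.** *If $\mathcal A$ is free with exponents $\{d_1,\dots,d_\ell\}$, then $\mathbf e$ is a permutation of the exponents, and $\mathcal A$ has a height labeling.*

*Proof.* Let $\eta_1,\dots,\eta_\ell$ be a homogeneous basis with $\deg\eta_i=d_i$. By Theorem 2.1, the vectors $b_i=\eta_i(v)$ form a basis of $V$. Consider the linear map
$$\operatorname{ev}\colon V[T]\to\mathbb K^n,\qquad g\mapsto\bigl(\alpha_H(g(z_H))\bigr)_H.$$
Its kernel is a $\mathbb K[T]$-submodule, and it maps the polynomials of degree less than $k$ onto $U_k$.

The point $z_Hv-u$ lies on $H$, and $\eta_i$ is tangent to $H$. Therefore
$$\eta_i(Tv-u)=T^{d_i}b_i+(\text{terms of lower degree})$$
lies in the kernel. It follows that $\operatorname{ev}(T^jb_i)\in U_j$ whenever $j\ge d_i$. Hence
$$\rho_{j+1}-\rho_j\le|\{i\mid d_i>j\}|\qquad(j\ge0).$$
Both sides sum to $n$ over all $j$, so equality holds throughout. Thus $\mathbf e$ is a permutation of $\mathbf d$. Lemma 2.3 gives $\nu(\mathcal A)=\kappa(\mathcal A)$, and Proposition 3.3 applies. ∎

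### 4.2 Proof of the implication "height labeling ⇒ free"

We first construct the basis.

*Proof of Theorem 2.6.* The polynomial $\Delta_{\mathbf d}$ has degree $\sum_i\binom{d_i}2=\deg P$. By Lemma 3.1, it is a nonzero scalar multiple of $P$. It therefore divides the determinant of *every* choice of $n$ columns. Cramer's rule now gives
$$c_{k,d_k}=\sum_i\sum_{j<d_i}f_{kij}\,c_{i,j}\tag{4.1}$$
with polynomials $f_{kij}\in S$. Each $f_{kij}$ is homogeneous of degree $d_k-j$, and is zero if $j>d_k$.

Identify $\partial_1,\dots,\partial_\ell$ with the standard basis of $V$, and set
$$F_k(T;x)=T^{d_k}\partial_k-\sum_i\sum_{j<d_i}f_{kij}(x)\,T^j\partial_i.$$
By the Schur complement formula, $\theta_k=F_k(0;x)$. So $\theta_k$ has polynomial coefficients, homogeneous of degree $d_k$.

Row $H$ of (4.1) says that $\alpha_H(F_k(T;x))\in S[T]$ vanishes at $T=\alpha_H(x)$. Its constant term $\theta_k(\alpha_H)$ is therefore divisible by $\alpha_H$. Hence $\theta_k\in D(\mathcal A)$.

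It remains to prove independence. Let $s$ be an indeterminate. Since $\Delta_{\mathbf d}\neq0$, the vector $F_k$ is the only vector polynomial in $T$ over $\mathbb K(x,s)$ with the following three properties:

- its $k$-th component is monic of degree $d_k$;
- for $i\ne k$, its $i$-th component has degree less than $d_i$;
- for each $H$, its value at $T=\alpha_H(x)$ is annihilated by $\alpha_H$.

Because $\alpha_H(x+sv)=\alpha_H(x)+s$, the vector $F_k(T+s;x+sv)$ has the same properties. We obtain the polynomial identity $F_k(T+s;x+sv)=F_k(T;x)$. Setting $x=0$, $s=1$ and $T=-1$ gives
$$\theta_k(v)=F_k(-1;0)=(-1)^{d_k}\Bigl(\partial_k-\sum_{i\,:\,d_i>d_k}f_{k,i,d_k}\,\partial_i\Bigr).$$
When the indices are ordered by the size of $d_i$, these vectors form a triangular matrix with diagonal entries $\pm1$. Thus the $\theta_k$ are $S$-independent. Their degrees sum to $n$, so they form a basis by Theorem 2.1. ∎

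*Proof of Theorem 2.5.* Propositions 4.1 and 3.3 give (1) ⇒ (2). If $\mathcal A$ has any height labeling, then Proposition 3.3 and Lemma 3.2 show that its label distribution is dual to $\mathbf e$, and that $\mathbf e$ satisfies (3). This gives (2) ⇒ (3). Theorem 2.6 gives (3) ⇒ (1). The same implications prove the first assertion. ∎

In particular,
$$\mathcal A\text{ is free}\iff\sum_{k=1}^{n}(n-\rho_k)=\kappa(\mathcal A).\tag{4.2}$$

### 4.3 Applications

*Proof of Corollary 2.7.* If $\mathbb K$ has at most $n^2\ell$ elements, pass to its smallest extension with more than $n^2\ell$ elements. This extension has at most $(n^2\ell)^2$ elements, so it can be constructed by exhaustive search.

A nonzero linear form vanishes at no more than $\ell-1$ points of the curve $(1,s,\dots,s^{\ell-1})$. Hence we find $v$ among $n(\ell-1)+1$ points of this curve. Applying the same argument to the differences $\alpha_H-\alpha_{H'}$, we find $u$ among $\binom n2(\ell-1)+1$ points. Over $\mathbb Q$ we use $s=0,1,2,\dots$.

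The $n\times n\ell$ matrix of columns $c_{i,j}(u)$, $j<n$, has entries of polynomial bit size. Exact Gaussian elimination therefore computes $\mathbf e$ and all the $\rho_k$ in polynomial time. Testing all triples of forms for dependence gives the localizations of rank two, and hence $\kappa(\mathcal A)$. Now apply (4.2). In the free case, $\mathbf e$ lists the exponents and Theorem 2.6 applies with $\mathbf d=\mathbf e$. ∎

*Proof of Corollary 2.8.* Regard roots as linear forms, and define $v,u$ by $\alpha_i(v)=1$ and $\alpha_i(u)=h^{2i}$. Then $\alpha(v)=\operatorname{ht}\alpha\le h-1$ and $z_\alpha=\alpha(u)/\alpha(v)$.

For distinct positive roots $\alpha,\beta$, the nonzero vector $(\operatorname{ht}\beta)\alpha-(\operatorname{ht}\alpha)\beta$ has integer coordinates of absolute value at most $(h-1)^2$ in the basis of simple roots. In its value at $u$, the highest nonzero term exceeds the sum of the others in absolute value. So $z_\alpha\ne z_\beta$. Rescaling a lift does not affect independence, and Theorem 2.5 applies.

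In the simply laced case, a plane contains at most three positive roots, and three such roots have the form $\{\alpha,\beta,\alpha+\beta\}$. ∎

**Example 4.2.** Take $n\geq2$ lines $\alpha_H=x_1+y_Hx_2$, with $v=(1,0)$ and $\mathbf d=(1,n-1)$. The columns of $M_{\mathbf d}$ are $(1)_H$ and $(y_H\alpha_H^j)_H$ for $0\le j\le n-2$. Column operations give
$$\Delta_{\mathbf d}=\pm\,x_2^{\binom{n-1}2}\prod_{H<H'}(y_H-y_{H'}).$$
So in rank two we recover the classical Vandermonde determinant. Since $c_{1,1}=x_1c_{1,0}+x_2c_{2,0}$, the derivation $-\theta_1$ is the Euler derivation.

## 5 The local-to-global principle

### 5.1 A resolution by localizations of small rank

Fix $d$. For $X\in L(\mathcal A)$, put $\Omega_X=\operatorname{Hom}_S(D(\mathcal A_X),S)$. If $X\le X'$, then $\Omega_X\subseteq\Omega_{X'}$. Since $D(\mathcal A_X)$ is reflexive, it is free if and only if $\Omega_X$ is free. In that case the generator degrees of $\Omega_X$ are the negatives of the exponents.

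For a flat $Y$, let $Q_Y=\{X\le Y\mid r(X)\le d\}$ and
$$C_i(Y)=\bigoplus_{X_0<\dots<X_i\ \text{in }Q_Y}\Omega_{X_0}\,[X_0,\dots,X_i].$$
The simplicial boundary and the inclusions above give an augmented complex
$$\widetilde C(Y):\qquad 0\to C_d(Y)\to\dots\to C_0(Y)\to\Omega_Y\to0.$$

Exactness of this complex is unchanged on passing from $V$ to $V/Y$. Indeed, $\widetilde C(Y)$ is obtained from the complex on $V/Y$ by adjoining polynomial variables and adding copies of the augmented chain complex of $Q_Y$. The latter is exact because $Q_Y$ has a least element.

**Lemma 5.1.**

1. *If $r(Y)\le d$, then $\widetilde C(Y)$ is exact.*
2. *Let $\mathfrak p$ be a prime of $S$, and let $Z\le Y$ be the intersection of those $H\in\mathcal A_Y$ with $\alpha_H\in\mathfrak p$. Then $\widetilde C(Y)_{\mathfrak p}$ and $\widetilde C(Z)_{\mathfrak p}$ are homotopy equivalent.*

*Proof.* Let $f\le g$ be order-preserving self-maps of $Q_Y$, and suppose that $\Omega_X\subseteq\Omega_{f(X)}$ for all $X$. They induce chain maps, where chains with repeated entries are read as zero. These maps are homotopic through the prism operator
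$$\omega[X_0,\dots,X_i]\mapsto\sum_j(-1)^j\omega\,[f(X_0),\dots,f(X_j),g(X_j),\dots,g(X_i)].$$
The same statement holds for the modules localized at $\mathfrak p$.

For (1), take $f$ to be the identity and $g$ to be the constant map $Y$.

For (2), forms outside $\mathfrak p$ become units, so $(\Omega_X)_{\mathfrak p}=(\Omega_{X\wedge Z})_{\mathfrak p}$ for all $X\le Y$. Take $f(X)=X\wedge Z$, which retracts $Q_Y$ onto $Q_Z$, and take $g$ to be the identity. ∎

We use the following case of the acyclicity lemma of Peskine–Szpiro [PS73]. If $0\to F_m\to\dots\to F_0$ is a complex of finitely generated graded free $S$-modules with $m\le\ell$, and its homology in positive degrees has finite length, then that homology vanishes. Write $\mathfrak m=(x_1,\dots,x_\ell)$.

**Proposition 5.2.** *If $\mathcal A_Y$ is free with exponents at most $d$, then $\widetilde C(Y)$ is exact.*

*Proof.* We use induction on $r(Y)$. By Lemma 5.1(1) we may assume $r(Y)>d$. Passing to $V/Y$, we may also assume $\ell=r(Y)$.

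For $\mathfrak p\ne\mathfrak m$, the flat $Z$ in Lemma 5.1(2) is strictly below $Y$. By induction, all the homology of $\widetilde C(Y)$ has finite length. Its terms are free and its length is at most $d+1\le\ell$. By the acyclicity lemma, it is a free resolution of $N=\operatorname{coker}(C_0(Y)\to\Omega_Y)$.

Suppose $N\ne0$. Since $N$ has finite length, its minimal resolution has length $\ell$. The least generator degree increases strictly at each step of a minimal resolution, so at least $\ell+1$ distinct degrees occur. But the minimal resolution is a direct summand of $\widetilde C(Y)$, whose generator degrees lie in $[-d,0]$. This contradicts $\ell>d$. ∎

### 5.2 Modules with the Hilbert series of a free module

A finitely generated module $N$ satisfies $(S_k)$ if $\operatorname{depth}N_{\mathfrak p}\ge\min(k,\operatorname{ht}\mathfrak p)$ for all primes $\mathfrak p$. Over a regular local ring, this is equivalent to being a $k$-th syzygy.

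**Theorem 5.3** (Order ideal theorem [EG85, Theorem 3.14]). *Let $R$ be a regular local ring containing a field, and let $N$ satisfy $(S_k)$. If $y$ is a minimal generator of $N$, then the ideal $\{\varphi(y)\mid\varphi\in\operatorname{Hom}_R(N,R)\}$ is the unit ideal or has height at least $k$.*

We need a standard consequence.

**Lemma 5.4.** *In this setting, any $k$ or fewer members of a minimal generating set of $N$ are $R$-independent.*

*Proof.* We use induction on $k\geq1$. Let $y$ be one of the members. Since $N$ is torsion-free, $Ry\simeq R$. It suffices to show that $N/Ry$ satisfies $(S_{k-1})$.

At a prime of height less than $k$, Theorem 5.3 shows that $Ry$ is a direct summand of $N$, so the depth condition passes to the quotient. At a prime $\mathfrak p$ of height at least $k$, the quotient has depth at least $\min(\operatorname{depth}N_{\mathfrak p},\operatorname{ht}\mathfrak p-1)\ge k-1$. ∎

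A Hilbert series does not usually detect freeness, because generators and relations of equal degree cancel in it. The next proposition excludes such cancellation.

**Proposition 5.5.** *Let $\ell>(d+1)^2/4$, and let $M$ be a finitely generated graded $S$-module such that:*

1. *$M_{\mathfrak p}$ is free for all $\mathfrak p\ne\mathfrak m$;*
2. *all generator degrees in the minimal free resolution of $M$ lie in $[0,d]$;*
3. *$M$ has the Hilbert series of a graded free module of rank $\ell-1$.*

*Then $M$ is free.*

*Proof.* Let $F_\bullet$ be the minimal resolution, and suppose that its length $p$ is positive. By (2), $p\le d<\ell$. Put $q=\ell-p$.

By (1) and the Auslander–Buchsbaum formula, $M$ satisfies $(S_q)$ and $\ker(F_0\to M)$ satisfies $(S_{q+1})$. Call the images of a homogeneous basis of $F_0$ the *generators*, and those of $F_1$ the *relations*. Lemma 5.4, applied over $S_{\mathfrak m}$, gives:

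> (∗) Any $q$ or fewer generators are independent. Any $q+1$ or fewer relations are independent.

Since $(p-1)(d-p+2)\le(d+1)^2/4<\ell$, we also have
$$(p-1)(d-p+1)\le\ell-1-(p-1)=q.\tag{5.1}$$

Let $g_m$ and $w_m$ be the numbers of generators and relations of degree at most $m$. We claim that for $0\le m\le d-p+1$, the relations of degree at most $m$ are independent, and
$$w_m\le m(p-1),\qquad g_m-w_m\le\ell-1.\tag{5.2}$$

First note that independence implies the second inequality. It forces $F_i$ to have no basis elements of degree at most $m$ for $i\ge2$. Hence $g_m-w_m$ is the sum of the coefficients, up to degree $m$, of $(1-t)^\ell\operatorname{Hilb}(M,t)$. By (3), this sum is at most $\ell-1$.

The claim holds for $m=0$, since $w_0=0$. Assume it for $m-1$. By minimality, relations of degree at most $m$ involve only the $g_{m-1}$ generators of degree less than $m$. By (∗), these generators span a module of rank at least $\min(g_{m-1},q)$. So the relations of degree at most $m$ span a module of rank at most
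$$\max(0,\,g_{m-1}-q)\le w_{m-1}+p-1\le m(p-1)\le q.$$
Here we used the induction hypothesis and (5.1). By (∗), the same rank is at least $\min(w_m,q+1)$. Therefore $w_m\le m(p-1)\le q$, and these relations are independent. This proves the claim.

If $p=1$, the claim gives $w_d=0$, so $F_1=0$, a contradiction.

If $p\ge2$, then $F_p$ has a basis element of degree at most $d$. Least degrees increase strictly along $F_\bullet$, so $F_2$ has a basis element of degree at most $d-p+2$. Its image is a nontrivial dependence among the relations of degree at most $d-p+1$. This again contradicts the claim. ∎

### 5.3 Proof of the second main result

*Proof of Theorem 2.9.* Suppose that the localizations of rank at most $d$ are free. By Hall's formula, $\mu(X,X')$ is the signed number of chains from $X$ to $X'$. The signed number of all chains in $Q_Y$ is $1$, since $Q_Y$ has a least element. Therefore
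$$\sum_i(-1)^i\operatorname{Hilb}(C_i(Y),t)=\frac{\ell+h_Y(t^{-1})}{(1-t)^\ell}.\tag{5.3}$$

If $\mathcal A$ is free with exponents at most $d$, then so is every localization, and (LG1) holds. Proposition 5.2 and (5.3) give $h_Y=E_Y$. A nonempty free arrangement $\mathcal A_Y$ has exactly $r(Y)$ positive exponents, and one of them is $1$. This gives (LG2).

Conversely, assume (LG1) and (LG2). We show by induction on $r(Y)$ that $\mathcal A_Y$ is free with exponents at most $d$. By (LG1), and after passing to $V/Y$, we may assume $\ell=r(Y)>(d+1)^2/4$. Since $d\ge3$, this implies $\ell\ge d+2$.

By the induction hypothesis, Proposition 5.2 and Lemma 5.1(2), the complex $\widetilde C(Y)$ is exact away from $\mathfrak m$. The module $\Omega_Y$ is also locally free away from $\mathfrak m$. By the acyclicity lemma, $C_\bullet(Y)$ is a free resolution of $N=H_0(C_\bullet(Y))$. Hence $\operatorname{depth}N\ge\ell-d\ge2$.

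The natural map $N\to\Omega_Y$ has kernel and cokernel of finite length. The kernel is zero because $N$ has positive depth. If $N'$ is the cokernel, then $\operatorname{Ext}^1_S(N',N)=0$ because $N$ has depth at least two. So $N'$ is a summand of the torsion-free module $\Omega_Y$, and $N'=0$.

Thus $C_\bullet(Y)$ resolves $\Omega_Y$. By (5.3) and (LG2),
$$\operatorname{Hilb}(\Omega_Y,t)=\frac{\sum_{i=1}^{\ell}t^{-a_i}}{(1-t)^\ell},\qquad a_1=1.$$

Let $\theta_E$ be the Euler derivation and fix $H\in\mathcal A_Y$. Then
$$D(\mathcal A_Y)=S\theta_E\oplus\{\theta\in D(\mathcal A_Y)\mid\theta(\alpha_H)=0\}.$$
Dualizing gives $\Omega_Y\simeq S(1)\oplus M$. The module $M$ is locally free away from $\mathfrak m$, and has the Hilbert series of a free module of rank $\ell-1$. Its minimal resolution is a summand of $C_\bullet(Y)$, so all the generator degrees in that resolution lie in $[-d,0]$.

Proposition 5.5 applies to $M(-d)$, so $M$ is free. Therefore $\mathcal A_Y$ is free with exponents $a_i\le d$. ∎

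*Proof of Corollary 2.10.* By Theorem 2.2, corresponding free localizations of $\mathcal A$ and $\mathcal B$ have the same positive exponents. So $\mathcal B$ satisfies (LG1) and has the same polynomials $h_Y$ as $\mathcal A$. Theorem 2.9 shows that $\mathcal B$ is free.

Any counterexample with exponents at most $d$ therefore localizes to one of rank at most $(d+1)^2/4$, which has at most $d(d+1)^2/4$ hyperplanes. There are finitely many such lattices. For each of them, (4.2) expresses the existence of both a free and a nonfree essential realization as a first-order sentence. Such sentences are decidable over $\mathbb C$ and $\mathbb R$ by Tarski's quantifier elimination. ∎

**Example 5.6.** Let $Y$ be the flat of a chordless cycle of length $m$ in a graph satisfying (LG1), where $m-1>(d+1)^2/4$. Every localization strictly below $Y$ is Boolean, so $h_Y(s)=m(s-1)$. Since $r(Y)=m-1$, condition (LG2) fails. Thus (LG2) extends the exclusion of long chordless cycles to arbitrary arrangements.

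## 6 Further remarks and open problems

**(A)** Every MAT-partition is a height labeling. By the MAT, each $\mathcal A_k$ is free with exponents at most $k$, so Proposition 4.1 shows that its $k$-th lifts are independent. The dual partition formula and Lemma 2.3 then give (HL2). In particular, root heights give a height labeling of every ideal, and Theorem 2.6 supplies bases for the ideal subarrangements of all types.

The converse fails. The $3$-sun has no MAT-labeling [TT23], but it is free with exponents $\{0,1,2,2,2,2\}$. Labeling any spanning tree by $1$ and the other four edges by $2$ gives a height labeling.

**(B)** For a graph, $z_H$ is the slope of the corresponding edge when vertex $i$ is placed at $(v_i,u_i)$. Up to scaling, the $k$-th lifts are the rows of Whiteley's $C^{k-2}_{k-1}$-cofactor matrix [W96]. So the sum over $k\ge1$ of the dimensions of the spaces of row dependencies is at least the number of triangles, with equality exactly for chordal graphs.

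**(C)** Fix the lattice of a free arrangement. The two numerical conditions in Theorem 2.5(3) hold for all its realizations. Terao's conjecture for this lattice says precisely that the determinants $\Delta_{\mathbf d}$, as $\mathbf d$ runs through the orderings of the exponents, never all vanish. By [Ts26], they can all vanish in characteristic $11$. Hence (HL1) cannot be replaced by a lattice condition valid over every field.

**(D)** Can the bound $(d+1)^2/4$ in Corollary 2.10 be replaced by an absolute constant? The value $3$ would reduce Terao's conjecture to line arrangements.
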